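\documentclass[11pt]{article}

\title{\sc A remotely injective factor which is not seemingly injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{sectsty}
\allsectionsfont{\sc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{fact}{Fact}
\newtheorem*{qustar}{Question}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem*{remstar}{Remark}

\newcommand{\FA}{\operatorname{A}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Bdd}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Z}{{\mathbb Z}}
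\newcommand{\Ex}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\dt}[1]{{\sf #1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
A von Neumann algebra is remotely injective, in the sense of Pisier, if its identity map factors as an isometry into $\Bdd(\cH)$ followed by a complete contraction. It is seemingly injective if the isometry can be taken normal and unital. We show that these two classes are different: the ${\rm II}_1$ factor of the group $\Z_2\wr(\Z_2*\Z_2*\Z_2)$ is remotely injective, although its predual fails the metric approximation property. We also show that any von Neumann algebra which has such a factorization with a unital isometry, normal or not, is seemingly injective.

\bigskip\noindent 2020 MSC: 46L10 (primary); 43A30, 46B28, 46L07 (secondary)
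\end{abstract}

\section{Two weak forms of injectivity}

A von Neumann algebra $M$ is injective precisely when there are a Hilbert space $\cH$ and complete contractions $u$ and $v$ with
\begin{equation}\label{eq:factor}
M\xrightarrow{\ u\ }\Bdd(\cH)\xrightarrow{\ v\ }M,\qquad vu=\id_M .
\end{equation}
G.~Pisier \cite{Pis_seem} studied what happens when the matrix norms of the first map are ignored. In his terminology, $M$ is \dt{remotely injective} if \eqref{eq:factor} holds with $u$ isometric and $v$ completely contractive. It is \dt{seemingly injective} if, in addition, $u$ can be chosen normal, unital and positive.

The second class has an intrinsic description. We say that $M$ has the \dt{weak$^*$ positive approximation property} if $\id_M$ is a point-weak$^*$ limit of normal, unital, positive maps of finite rank.

\begin{fact}[Pisier \cite{Pis_seem}]
A von Neumann algebra $M$ is seemingly injective if and only if it is QWEP and has the weak$^*$ positive approximation property. For $M$ to be seemingly injective, it suffices that \eqref{eq:factor} holds with $u$ and $v$ unital and positive, and $u$ normal.
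\end{fact}

It is shown in \cite{Pis_seem} that the free group factors are seemingly injective and that $\Bdd(\ell_2)^{**}$ is not. The relation between the two notions is left undecided there.

\begin{qustar}
Is every remotely injective von Neumann algebra seemingly injective?
\end{qustar}

Pisier obtained a conditional counterexample: if the maximal operator space structure on $\Bdd(\ell_2)$ were $1$-locally reflexive, then $\Bdd(\ell_2)^{**}$ would be remotely injective. That hypothesis has recently been disproved by Y.~Zhao, Z.~Dong and J.~Tao \cite{ZDT}. We show that the answer is nevertheless negative, even for group factors. Recall that the predual of a group von Neumann algebra $\VN(G)$ is the Fourier algebra $\FA(G)$.

\begin{thm}\label{t:main}
Let $\Gamma=\Z_2*\Z_2*\Z_2$ and let $G=\Z_2\wr\Gamma$. Then the ${\rm II}_1$ factor $\VN(G)$ is remotely injective, but $\FA(G)$ fails the metric approximation property. In particular, $\VN(G)$ is not seemingly injective.
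\end{thm}

The usual source of factorizations as in \eqref{eq:factor} is a net of finite rank contractions on $M$, such as those found by U.~Haagerup \cite{Haa_MAP} for free groups. Our example has no such net. Instead we truncate Fourier series on $G$, and then read the truncated series in a virtually free group which resembles $G$ near the identity. The large values created by truncation occur on sets of very small measure. In $G$ they can reinforce each other, while in the virtually free group they sit on almost orthogonal subspaces.

The construction has three ingredients. One is a positive definite function on $G$ which comes from work of Y.~de~Cornulier, Y.~Stalder and A.~Valette \cite{CSV}. Another is an inequality for amalgamated free products which goes back to M.~Leinert \cite{Leinert}. We include proofs of both. The third is the following standard result on trees.

\begin{fact}[{\cite{Haa_MAP,BozPic}; see also \cite[\S12.3]{BO}}]
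Let $d$ be the path metric of a tree. For $0<q<1$ the kernel $q^{d(\cdot,\cdot)}$ is positive definite, and for $n\geq1$ the indicator function of $\{(a,b):d(a,b)=n\}$ is a Schur multiplier of norm at most~$2n$.
\end{fact}

The two halves of Theorem~\ref{t:main} are proved in Sections~\ref{s:lift} and~\ref{s:map}. In Section~\ref{s:unital} we show that the difference between the two notions lies entirely in the condition $u(1)=1$.

Let us fix some notation. For a discrete group $K$, we write $\lm$ for the left regular representation, $\tau$ for the canonical trace, $\norm{\cdot}_2$ for the associated norm, and $\widehat x(g)=\tau(x\lm(g)^*)$. If $K_0$ is a subgroup, $E_{K_0}$ denotes the canonical conditional expectation onto $\VN(K_0)$, or any of its matrix amplifications.

The Cayley graph of $\Gamma$ for its three generating involutions is a $3$-regular tree $\cT$, on which $\Gamma$ acts by left translation. Closed balls in $\cT$ are written $B(w,r)$. For a finite set $S\subset\Gamma$, let $\sigma(S)$ be the number of edges in the smallest subtree containing~$S$.

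We have $G=\Lambda\rtimes\Gamma$, where $\Lambda$ is the group of finite subsets of $\Gamma$ under symmetric difference, and we write elements of $G$ as pairs $(S,\gamma)$. We identify $\VN(\Lambda)$ with $L^\infty(X)$, where $X=\{-1,1\}^\Gamma$ has its Haar measure, so that $\lm(S)$ is the product of the coordinates indexed by $S$. For $V\subseteq\Gamma$, let $\Ex_V$ be the conditional expectation onto the functions of the coordinates in~$V$.

\section{Lifting Fourier series to virtually free groups}\label{s:lift}

Fix an integer $r\geq1$, and abbreviate $B(w,r)$ to $B_w$. Form a tree of groups over $\cT$ as follows. At each vertex $w$ place a copy $H_w$ of the group of subsets of $B_w$. On each edge $\{w,w'\}$ place the group of subsets of $B_w\cap B_{w'}$, with the obvious inclusions. Let $\Lambda_r$ be the amalgam of this tree of groups \cite[\S I.4.4]{Serre}. Translation gives an action of $\Gamma$ on $\Lambda_r$, and we put $G_r=\Lambda_r\rtimes\Gamma$. The natural homomorphism $\Lambda_r\to\Lambda$ extends to a homomorphism $G_r\to G$.

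\begin{dfn}
For $S\in\Lambda$ let $Z_S=\{w\in\Gamma: S\subseteq B_w\}$. We call $S$ \dt{$r$-small} if $Z_S$ is non-empty. An element $(S,\gamma)\in G$ is called $r$-small if $S$ is.
\end{dfn}

If $S$ is $r$-small then $Z_S$ is a subtree, being an intersection of balls. Hence the copies of $S$ in the groups $H_w$, for $w\in Z_S$, define a single element $c_S\in\Lambda_r$. By mapping to $\Lambda$ we see that the elements $c_S$ are distinct, and that $c_S\in H_w$ if and only if $w\in Z_S$. Each $r$-small element $g=(S,\gamma)$ thus has a preferred lift $\widetilde g=c_S\gamma\in G_r$.

\begin{thm}\label{t:lift}
Let $F\subset G$ be finite and let $\eps>0$. For all sufficiently large $r$ there is a function $\theta:G\to[0,1]$, supported on finitely many $r$-small elements, such that $\theta\geq1-\eps$ on $F$ and such that the map
\[ \Theta:\VN(G)\to\VN(G_r),\qquad \Theta(x)=\sum_g\theta(g)\,\widehat x(g)\,\lm(\widetilde g), \]
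has norm at most $1+\eps$.
\end{thm}

We start with some geometry. Let $\cY$ be the Bass--Serre tree of $\Lambda_r$, whose vertices are the cosets $cH_w$. We regard $\cT$ as a subtree of $\cY$ via $w\mapsto H_w$; it meets each $\Lambda_r$-orbit of vertices exactly once. If $S$ is $r$-small, it follows that $\cT\cap c_S\cT=Z_S$, and that $c_S$ fixes this set pointwise. The geodesic from a vertex of $\cT$ to a vertex of $c_S\cT$ must therefore pass through $Z_S$, and so
\begin{equation}\label{eq:length}
\ell(a,S,b):=d_{\cY}(a,c_Sb)=\min_{z\in Z_S}\big(d(a,z)+d(z,b)\big)\qquad(a,b\in\Gamma).
\end{equation}
In particular $\ell(\gamma a,\gamma S,\gamma b)=\ell(a,S,b)$ for all $\gamma\in\Gamma$.

The group $G_r$ acts on the locally finite tree $\cY$, transitively on vertices and with finite stabilizers. It is therefore finitely generated and virtually free (subdivide the edges and apply \cite[\S II.2.6]{Serre}). Hence it is residually finite.

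Our first lemma is a variant of Leinert's inequality and of its extensions by D.~Voiculescu \cite{Voi} and M.~Junge \cite{Junge}, and has the same proof. What matters for us is that the first term on the right has constant~$1$. For a subgroup $K$ put
\[ \abs{x}_K=\norm{E_K(x^*x)}^{1/2}+\norm{E_K(xx^*)}^{1/2}. \]
This is a sum of two Hilbert module norms, so it satisfies the triangle inequality.

\begin{lem}\label{l:free}
Let $x_0,x_1,x_2\in M_k\otimes\VN(K_1*_KK_2)$ have finite Fourier supports, contained in $K$, $K_1\setminus K$ and $K_2\setminus K$ respectively. Then
\[ \norm{x_0+x_1+x_2}\leq\max\big(\norm{x_0+x_1},\norm{x_0+x_2}\big)+\abs{x_1}_K+\abs{x_2}_K . \]
\end{lem}

\begin{proof}
For $i=1,2$, let $P_i$ be the coordinate projection onto the group elements whose reduced form begins with a letter of $K_i\setminus K$. Let $P_0=1-P_1-P_2$. These three projections commute with $x_0$.

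If $g\in K_i\setminus K$ then $(1-P_i)\lm(g)(1-P_i)=0$. Hence
\[ (1-P_i)x_i^*x_i(1-P_i)=(1-P_i)E_K(x_i^*x_i)(1-P_i), \]
and likewise for $x_ix_i^*$. Since $x_i-P_ix_iP_i=x_i(1-P_i)+(1-P_i)x_iP_i$, we obtain $\norm{x_i-P_ix_iP_i}\leq\abs{x_i}_K$. Thus $x_0+x_1+x_2$ lies within $\abs{x_1}_K+\abs{x_2}_K$ of the block diagonal operator
\[ P_0x_0P_0+P_1(x_0+x_1)P_1+P_2(x_0+x_2)P_2 . \]
Finally, $\norm{x_0}=\norm{E_K(x_0+x_1)}\leq\norm{x_0+x_1}$.
\end{proof}

Given $f\in M_k\otimes L^\infty(X)$ and a finite subtree $\cS\subset\cT$, define
\[ L_\cS f=\sum_{S\,:\,Z_S\cap\cS\neq\emptyset}\widehat f(S)\otimes\lm(c_S)\ \in\ M_k\otimes\VN(\Lambda_r). \]
For adjacent vertices $w$ and $w'$, put $D_{w,w'}=\Ex_{B_w}f-\Ex_{B_w\cap B_{w'}}f$.

\begin{lem}\label{l:tree}
Suppose that $\cS$ has $N$ vertices. Let $\eta\geq 0$ be such that, for each ordered pair $(w,w')$ of adjacent vertices of $\cS$, the function $D=D_{w,w'}$ satisfies
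\[ \norm{\Ex_{B_w\cap B_{w'}}(D^*D)}\leq\eta^2\quad\text{and}\quad\norm{\Ex_{B_w\cap B_{w'}}(DD^*)}\leq\eta^2 . \]
Then $\norm{L_\cS f}\leq\norm{f}+2N^2\eta$.
\end{lem}

\begin{proof}
We identify the functions of the coordinates in $B_w$ with the subalgebra $\VN(H_w)$ of $\VN(\Lambda_r)$. If $\cS=\{w\}$ then $L_\cS f=\Ex_{B_w}f$, which has norm at most $\norm f$. We proceed by induction on $N$.

Let $w$ be a leaf of $\cS$, with neighbour $w'$, and let $\cS'=\cS\setminus\{w\}$. Let $K_1$ be the group generated by the $H_z$ with $z\in\cS'$, and put $K_2=H_w$ and $K=H_w\cap H_{w'}$. Then $K_1$ and $K_2$ generate a copy of $K_1*_KK_2$ inside $\Lambda_r$. For $z\in\cS'$ let $z^-$ be the neighbour of $z$ in the direction of $w$, and set
\[ x_0=\Ex_{B_w\cap B_{w'}}f,\qquad x_1=\sum_{z\in\cS'}D_{z,z^-},\qquad x_2=D_{w,w'} , \]
the sum being taken in $M_k\otimes\VN(\Lambda_r)$.

The term $\widehat f(S)\otimes\lm(c_S)$ occurs in $D_{z,z^-}$ exactly when $z\in Z_S$ and $z^-\notin Z_S$. Since $Z_S$ is connected, $x_1$ is the sum of these terms over all $S$ for which $Z_S$ meets $\cS'$ but does not contain $w$, each taken once. So $x_0,x_1,x_2$ have the supports required in Lemma~\ref{l:free}, and
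\[ x_0+x_1=L_{\cS'}f,\qquad x_0+x_2=\Ex_{B_w}f,\qquad x_0+x_1+x_2=L_\cS f . \]

Connectedness of the sets $Z_S$ also gives $H_z\cap K\subseteq H_z\cap H_{z^-}$ for $z\in\cS'$. Hence on $\VN(H_z)$ we have $E_K=E_K\Ex_{B_z\cap B_{z^-}}$, and therefore $\abs{D_{z,z^-}}_K\leq2\eta$. Also $\abs{x_2}_K\leq2\eta$. Lemma~\ref{l:free} and the inductive hypothesis now yield
\[ \norm{L_\cS f}\leq\norm f+2(N-1)^2\eta+2N\eta\leq\norm f+2N^2\eta. \qedhere \]
\end{proof}

To make $\eta$ small we first apply a smoothing operator. Part (i) of the next lemma is essentially contained in \cite{CSV}.

\begin{lem}\label{l:noise}
Let $0<q<1$.
\begin{itemize}
\item[\rm(i)] The function $(S,\gamma)\mapsto q^{\sigma(S\cup\{e,\gamma\})}$ is positive definite on $G$. Hence the corresponding Fourier multiplier $T_q$ is a contraction on $\VN(G)$.
\item[\rm(ii)] Let $a,b\in\Gamma$, and let $y,f\in L^\infty(X)$ satisfy $\norm y\leq1$ and $\widehat f(S)=q^{\sigma(S\cup\{a,b\})}\widehat y(S)$ for all $S$. Let $V\subseteq W$ be finite subsets of $\Gamma$, with every point of $W\setminus V$ at distance at least $n$ from $a$. Then
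\[ \Ex_V\abs{\Ex_Wf-\Ex_Vf}^2\leq q^n\quad\text{everywhere on $X$.} \]
\end{itemize}
\end{lem}

\begin{proof}
(i) Each edge of $\cT$ divides $\Gamma$ into two sides. Call $(S,\gamma)$ and $(S',\gamma')$ equivalent for this edge if $\gamma$ and $\gamma'$ lie on the same side and $S$ and $S'$ agree on the other side. The kernel which equals $1$ on equivalent pairs and $q$ on all other pairs is positive definite. The product of these kernels over all edges is $q^{\sigma((S\triangle S')\cup\{\gamma,\gamma'\})}$, which is the value of our function at $(S,\gamma)^{-1}(S',\gamma')$.

(ii) Retain each edge of $\cT$ independently with probability $q$, and let $\cC$ be the resulting component of $a$. Write $\mathbf P$ and $\mathbf E$ for probability and expectation with respect to $\cC$. Since $\mathbf P(S\cup\{b\}\subseteq\cC)=q^{\sigma(S\cup\{a,b\})}$, we have
\[ \Ex_Wf=\mathbf E\,h_\cC,\qquad\text{where }h_\cC=1_{\{b\in\cC\}}\,\Ex_{W\cap\cC}\,y . \]

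Fix arbitrary values of the coordinates in $V$, and regard $h_\cC$ as a function of the coordinates in $U=W\setminus V$. It is bounded by $1$, and its Fourier coefficient $\widehat{h_\cC}(S)$, for $S\subseteq U$, vanishes unless $S\subseteq\cC$. If $S$ is non-empty, that event has probability at most $q^n$. By Parseval's identity and the Cauchy--Schwarz inequality, the quantity to be estimated is
\[ \sum_{\emptyset\neq S\subseteq U}\big\vert\mathbf E\,\widehat{h_\cC}(S)\big\vert^2
\leq\sum_{\emptyset\neq S\subseteq U}\mathbf P(S\subseteq\cC)\;\mathbf E\big\vert\widehat{h_\cC}(S)\big\vert^2\leq q^n . \qedhere \]
\end{proof}

Lemma~\ref{l:tree} is only useful on a fixed finite part of the tree, so we need to compute norms locally. Consider any semidirect product $K\rtimes\Gamma$. For $x\in\VN(K\rtimes\Gamma)$ and $a,b\in\Gamma$, put
\[ x_{a,b}=E_K\big(\lm(a)x\lm(b)^*\big). \]
This is the matrix of $x$ for the decomposition $\ell_2(K\rtimes\Gamma)=\bigoplus_a\lm(a)^*\ell_2(K)$. Hence the finite matrix $x^{[m]}=(x_{a,b})_{a,b\in B(e,m)}$ has norm at most $\norm x$. The following converse is an instance of operator norm localization~\cite{CTWY}.

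\begin{lem}\label{l:local}
If $x_{a,b}=0$ whenever $d(a,b)>\rho$, then for every $m\geq1$
\[ \Big(1-\frac{\rho\,\abs{B(e,\rho)}}{m}\Big)\norm x\leq\norm{x^{[m]}} . \]
\end{lem}

\begin{proof}
Fix an end of $\cT$. For $a\in\Gamma$, let $I_a$ consist of the first $m$ vertices on the ray from $a$ to this end, and put $\kappa(a,b)=\abs{I_a\cap I_b}/m$. Then $0\leq1-\kappa(a,b)\leq d(a,b)/m$. By the Schur test, the operator $x'=(\kappa(a,b)x_{a,b})$ satisfies
\[ \norm{x-x'}\leq\rho\,\abs{B(e,\rho)}\,\norm x/m . \]

Let $Q_z$ be the diagonal projection onto the indices $a$ with $z\in I_a$. Then $\sum_zQ_z=m$ and $x'=m^{-1}\sum_zQ_zxQ_z$, so $\norm{x'}\leq\sup_z\norm{Q_zxQ_z}$. The indices selected by $Q_z$ lie in $B(z,m)$, and $x_{za,zb}=\lm(z)x_{a,b}\lm(z)^*$. Therefore $\norm{Q_zxQ_z}\leq\norm{x^{[m]}}$ for all $z$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lift}]
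Take $\delta\in(0,1)$ with $(1+\delta)^2/(1-\delta)\leq1+\eps$. We choose three parameters, none of which depends on $r$. First choose $q\in(0,1)$ such that
\[ q^{\sigma(S\cup\{e,\gamma\})+d(e,\gamma)}\geq1-\eps\qquad\text{for all }(S,\gamma)\in F. \]
Next choose an integer $\rho$ which is at least $d(e,\gamma)$ for all $(S,\gamma)\in F$, and which satisfies $\sum_{n>\rho}2nq^n\leq\delta$. Finally choose $m$ with $\rho\abs{B(e,\rho)}/m\leq\delta$. Put
\[ k=\abs{B(e,m)},\qquad R=m+\rho,\qquad \cS=B(e,R),\qquad N=\abs{\cS}. \]

Let $\psi(n)=q^n$ for $n\leq\rho$ and $\psi(n)=0$ for $n>\rho$. By the fact on trees quoted above, $\psi\circ d_\cY$ is a Schur multiplier of norm at most $1+\delta$. Define
\[ \theta(S,\gamma)=q^{\sigma(S\cup\{e,\gamma\})}\,\psi\big(\ell(e,S,\gamma)\big) \]
if $S$ is $r$-small, and $\theta(S,\gamma)=0$ otherwise. By \eqref{eq:length}, $\theta(S,\gamma)\neq0$ forces $d(e,\gamma)\leq\rho$ and $S\subseteq B(e,r+\rho)$, so $\theta$ has finite support. If $r$ is large then each $(S,\gamma)\in F$ has $e\in Z_S$, and hence $\ell(e,S,\gamma)=d(e,\gamma)$. Thus $\theta\geq1-\eps$ on $F$.

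Let $x\in\VN(G)$ with $\norm x\leq1$, and put $f=(T_qx)^{[m]}\in M_k\otimes L^\infty(X)$. Then $\norm f\leq1$, and the entries of $f$ satisfy
\[ \widehat{f_{a,b}}(S)=q^{\sigma(S\cup\{a,b\})}\,\widehat{x_{a,b}}(S),\qquad\norm{x_{a,b}}\leq1 . \]
If $w,w'\in\cS$ are adjacent, every point of $B_w\setminus B_{w'}$ is at distance exactly $r$ from $w$. It is therefore at distance at least $r-2R$ from each $a\in B(e,m)$. Apply Lemma~\ref{l:noise}(ii) to each entry of $f$, and bound the norm of a positive matrix by its trace. This shows that the hypothesis of Lemma~\ref{l:tree} holds with $\eta^2=k^2q^{r-2R}$. Hence
\begin{equation}\label{eq:Lf}
\norm{L_\cS f}\leq1+2N^2kq^{r/2-R}\leq1+\delta
\end{equation}
once $r$ exceeds a bound which does not depend on $x$.

Now consider the map $\Psi$ on finitely supported elements of $M_k\otimes\VN(\Lambda_r)$ given by
\[ \Psi\big(e_{a,b}\otimes\lm(c)\big)=\psi\big(d_\cY(a,cb)\big)\,e_{a,b}\otimes\lm(c) . \]
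On operators on $\ell_2(B(e,m)\times\Lambda_r)$, it is Schur multiplication by the kernel
\[ \big((a,h),(b,h')\big)\mapsto\psi\big(d_\cY(h^{-1}a,h'^{-1}b)\big). \]
So $\norm\Psi\leq1+\delta$.

For all $a,b\in\Gamma$, the definition of $\theta$ and the invariance of $\sigma$ and $\ell$ under translation give
\[ \Theta(x)_{a,b}=\sum_{S\ r\text{-small}}\psi\big(\ell(a,S,b)\big)\,q^{\sigma(S\cup\{a,b\})}\,\widehat{x_{a,b}}(S)\,\lm(c_S). \]
By \eqref{eq:length}, this vanishes if $d(a,b)>\rho$. Moreover, if $a\in B(e,m)$ then only those $S$ for which $Z_S$ meets $\cS$ contribute to the sum. Consequently $\Theta(x)^{[m]}=\Psi(L_\cS f)$. From Lemma~\ref{l:local} and \eqref{eq:Lf} we conclude that $\norm{\Theta(x)}\leq(1+\delta)^2/(1-\delta)\leq1+\eps$.
\end{proof}

The passage from Theorem~\ref{t:lift} to a factorization uses a lifting argument of the kind found in~\cite{Pis_seem}.

\begin{proof}[Proof that $\VN(G)$ is remotely injective]
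Write $M=\VN(G)$. Let $F_n$ be finite sets increasing to $G$, and apply Theorem~\ref{t:lift} to $F_n$ with $\eps=1/n$. We obtain integers $r_n\to\infty$ and maps $\Theta_n:M\to N_n=\VN(G_{r_n})$.

For fixed $g,h\in G$ and all large $n$, the lifts to $G_{r_n}$ are defined and satisfy $\widetilde{gh}=\widetilde g\,\widetilde h$; also $\widetilde g\neq e$ if $g\neq e$. Hence $\lm(g)\mapsto(\lm(\widetilde g))_n$ extends to a normal trace-preserving embedding $\pi$ of $M$ into a tracial ultraproduct $\prod_{\mathcal U}N_n$ along a free ultrafilter $\mathcal U$.

Each $\Theta_n$ is contractive for $\norm{\cdot}_2$, and $(\Theta_n(x))_n$ represents $\pi(x)$ whenever $x$ has finite Fourier support. By approximation in $\norm{\cdot}_2$, the bounded sequence $(\Theta_n(x))_n$ represents $\pi(x)$ for every $x\in M$. Compose the quotient map onto the ultraproduct with the trace-preserving conditional expectation onto $\pi(M)$. This gives a unital completely positive map $E:\prod_nN_n\to M$ such that
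\begin{equation}\label{eq:E}
E\big((t_n\Theta_n(x))_n\big)=x\qquad\text{for all $x\in M$ and all scalars $t_n\to1$.}
\end{equation}

Since $G_{r_n}$ is residually finite, $N_n$ embeds, preserving the trace, in a tracial ultraproduct $A_n/J_n$, where $A_n$ is a countable product of matrix algebras. Let $v_n:A_n\to N_n$ be the quotient map followed by the conditional expectation onto $N_n$.

The space $\Theta_n(M)$ is finite-dimensional. Take any linear lifting $s$ of it to $A_n$, and an approximate unit $(e_i)$ of $J_n$. Then $\norm{s(y)(1-e_i)}\to\norm y$ for each $y\in\Theta_n(M)$, and by compactness the convergence is uniform on the unit ball. So there is a linear lifting $s_n:\Theta_n(M)\to A_n$ with $\norm{s_n}\leq1+1/n$, and it satisfies $v_ns_n(y)=y$.

Let $A=\prod_nA_n$, and define $u:M\to A$ and $v:A\to M$ by
\[ u(x)=\big((1+1/n)^{-2}s_n\Theta_n(x)\big)_n,\qquad v\big((a_n)_n\big)=E\big((v_n(a_n))_n\big). \]
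Then $u$ is contractive, $v$ is unital and completely positive, and $vu=\id_M$ by \eqref{eq:E}. In particular $u$ is an isometry. Finally, $A$ is a countable product of matrix algebras, so it is the range of a conditional expectation on $\Bdd(\ell_2)$. Composing $v$ with that expectation gives \eqref{eq:factor}.
\end{proof}

\section{The metric approximation property for $\FA(G)$}\label{s:map}

N.~Ozawa and S.~Popa \cite{OzPopa} showed that wreath products such as $G$ fail the \emph{complete} metric approximation property (see also \cite{Oz}). Their method turns a finite rank map close to the identity into an almost invariant density on $X\times X$. We shall see that the method can be made to work with no matrix norms at all. This uses two features of our example: $\Gamma$ is generated by involutions, and functions on $X\times X$ can be tested one cell of a partition at a time. A device similar to the latter keeps the matrix level bounded in \cite[Theorem~2.4]{ZDT}.

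\begin{thm}\label{t:map}
No net of normal finite rank contractions on $\VN(G)$ converges point-weak$^*$ to the identity.
\end{thm}

We need the following estimate, which says that a contraction that nearly fixes the spectral projections of a symmetry nearly commutes with conjugation by it.

\begin{lem}\label{l:symmetry}
Let $M\subseteq\Bdd(\cH)$ be a von Neumann algebra and let $T:M\to M$ be a contraction. Let $p_+,p_-\in M$ be projections with sum $1$, and put $s=p_+-p_-$. For $\zeta\in\cH$ write $\zeta_\pm=p_\pm\zeta$ and
\[ \Delta(\zeta)=\sum_\pm\big(\norm{\zeta_\pm}^2-\re\ip{T(p_\pm)\zeta_\pm}{\zeta_\pm}\big). \]
Then for every $x\in M$ with $\norm x\leq1$,
\[ \big\vert\ip{T(x)\zeta}{\zeta}-\ip{T(sxs)s\zeta}{s\zeta}\big\vert\leq16\,\norm\zeta\,(2\Delta(\zeta))^{1/2} . \]
\end{lem}

\begin{proof}
Write $\Delta=\Delta(\zeta)$, and note that both of its summands are non-negative. Put $x_\pm=p_\pm xp_\pm$ and $y_\pm=p_\pm xp_\mp$. Expanding, we find that the difference to be estimated is
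\begin{equation}\label{eq:eight}
\begin{split}
2\sum_\pm\Big(&\ip{T(x_\pm)\zeta_+}{\zeta_-}+\ip{T(x_\pm)\zeta_-}{\zeta_+}\\
&+\ip{T(y_\pm)\zeta_+}{\zeta_+}+\ip{T(y_\pm)\zeta_-}{\zeta_-}\Big).
\end{split}
\end{equation}
It suffices to bound each of the eight inner products by $\norm\zeta(2\Delta)^{1/2}$.

Since $\norm{p_+\pm x_-}\leq1$, the parallelogram law gives
\[ \norm{T(x_-)\zeta_+}^2\leq\norm{\zeta_+}^2-\norm{T(p_+)\zeta_+}^2
\leq2\big(\norm{\zeta_+}^2-\re\ip{T(p_+)\zeta_+}{\zeta_+}\big)\leq2\Delta . \]
The same argument applies to $T(x_-)^*\zeta_+$, to $T(x_+)\zeta_-$ and to $T(x_+)^*\zeta_-$. This deals with the first line of \eqref{eq:eight}.

Let $y$ be $y_+$ or $y_-$. The ${\rm C}^*$-identity gives $\norm{p_++zy}\leq(1+\abs z^2)^{1/2}\leq1+\abs z^2/2$ for all $z\in\mathbb C$. Choosing the argument of $z$ suitably, we get
\[ t\,\abs{\ip{T(y)\zeta_+}{\zeta_+}}\leq\Delta+\tfrac12t^2\norm\zeta^2\qquad(t>0). \]
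Optimizing over $t$ gives the required bound. The same holds for $\zeta_-$, using $p_-$ in place of $p_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:map}]
Let $M=\VN(G)$, acting on $L^2(M,\tau)$. Suppose that such a net exists, and let $T$ run through it. Since $T$ is normal and has finite rank, there is $\mu_T\in L^1(X\times X)$ with
\[ \int(f\otimes g)\,\mu_T=\tau(T(f)g)\qquad(f,g\in L^\infty(X)). \]

Consider functions $h=\sum_jf_j\otimes\zeta_j$, where the $\zeta_j$ are the indicator functions of a finite measurable partition of $X$ and $\norm{f_j}_\infty\leq1$. These are weak$^*$ dense in the unit ball of $L^\infty(X\times X)$. Regarding the $\zeta_j$ as vectors in $L^2(M,\tau)$, we have
\[ \int h\,\mu_T=\sum_j\ip{T(f_j)\zeta_j}{\zeta_j},\qquad
\sum_j\ip{y\zeta_j}{\zeta_j}=\tau(y)\quad(y\in M). \]
It follows that $\norm{\mu_T}_1\leq1$.

Let $\Gamma$ act diagonally on $X\times X$. Let $\gamma$ be one of its three generators, and write $s=\lm(\gamma)=p_+-p_-$. Then
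\[ \int(\gamma\cdot h)\,\mu_T=\sum_j\tau\big(T(sf_js)\,s\zeta_js\big)=\sum_j\ip{T(sf_js)s\zeta_j}{s\zeta_j}. \]
Moreover
\[ \sum_j\Delta(\zeta_j)=1-\re\tau\big(T(p_+)p_++T(p_-)p_-\big)=:\Delta_T, \]
which does not depend on the partition and tends to $0$ along the net. By Lemma~\ref{l:symmetry} and the Cauchy--Schwarz inequality,
\[ \norm{\gamma\cdot\mu_T-\mu_T}_1\leq16(2\Delta_T)^{1/2}\to0 . \]
Hence the vectors $\xi_T=\abs{\mu_T}^{1/2}$, which lie in the unit ball of $L^2(X\times X)$, are asymptotically invariant under~$\Gamma$.

The non-trivial characters of $X\times X$ are permuted by $\Gamma$ with finite stabilizers. So the representation of $\Gamma$ on the orthogonal complement of the constants is contained in a multiple of the regular representation. As $\Gamma$ is not amenable, the distance from $\xi_T$ to the constants tends to $0$. Therefore
\[ \limsup\int_Y\abs{\mu_T}\leq\tfrac12 \]
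for every set $Y$ of measure $\frac12$.

Now let $\chi\in L^\infty(X)$ be the coordinate at $e$, and take $Y=\{\chi\otimes\chi=1\}$. Then
\[ \int_Y\mu_T=\tfrac12\big(\tau(T(1))+\tau(T(\chi)\chi)\big)\to1, \]
which is a contradiction.
\end{proof}

If $\FA(G)$ had the metric approximation property, then taking adjoints would produce a net as in Theorem~\ref{t:map}. The weak$^*$ positive approximation property for $\VN(G)$ would also produce one, since unital positive maps are contractive. By Pisier's characterization, $\VN(G)$ is not seemingly injective. This completes the proof of Theorem~\ref{t:main}.

\section{What if the isometry is unital?}\label{s:unital}

A unital isometry between ${\rm C}^*$-algebras is positive. So the definition of seeming injectivity imposes two extra conditions on $u$: that it be unital, and that it be normal. Normality is assumed in the criterion quoted from \cite{Pis_seem}. We now show that it can be dropped from the definition.

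\begin{thm}\label{t:unital}
Let $M$ be a von Neumann algebra, and suppose that \eqref{eq:factor} holds with $u$ a unital isometry and $v$ a complete contraction. Then $M$ is seemingly injective.
\end{thm}

Our proof is modelled on the use of self-polar forms to show that injective algebras are semidiscrete, which goes back to A.~Connes \cite{Con_semi}. Represent $M$ in standard form, with conjugation $J$. For a normal state $\phi$, let $\xi_\phi$ be its vector in the positive cone, and put
\[ \ip{x}{y}_\phi=\ip{xJyJ\xi_\phi}{\xi_\phi},\qquad\norm x_\phi^2=\ip xx_\phi . \]
If $\omega=\tr(\xi^2\,\cdot\,)$ is a state on a matrix algebra, with $\xi\geq0$, then $\ip ab_\omega=\tr(a\xi b^*\xi)$.

\begin{fact}[\cite{Con_cone,Haa_std}]
Let $p$ be the support of $\phi$. The form $\ip{x}{y}_\phi$ is Hermitian and positive semidefinite, depends only on $pxp$ and $pyp$, and satisfies $\ip x1_\phi=\phi(x)$. The map $y\mapsto\ip{\cdot}{y}_\phi$ is an affine bijection from $\{y:0\leq y\leq p\}$ onto $\{\phi'\in M_*:0\leq\phi'\leq\phi\}$. If $\phi'$ is another normal state, then
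\[ \abs{\ip xy_\phi-\ip xy_{\phi'}}\leq2\norm x\norm y\,\norm{\phi-\phi'}^{1/2}. \]
\end{fact}

We also need a theorem of Haagerup.

\begin{fact}[{see \cite[Chapters 22 and 23]{Pis_book}}]
For $c_1,\dots,c_m\in\Bdd(\cH)$, the maximal and minimal ${\rm C}^*$-norms of $\sum_jc_j\otimes\overline{c_j}$ in $\Bdd(\cH)\otimes\overline{\Bdd(\cH)}$ coincide. Both equal the norm of $\xi\mapsto\sum_jc_j\xi c_j^*$ on the Hilbert--Schmidt class.
\end{fact}

\begin{lem}\label{l:normal}
Every unital positive map $\alpha:M\to M_n$ is a pointwise limit of normal, unital, positive maps.
\end{lem}

\begin{proof}
By local reflexivity, in the form given in \cite{Dean}, there is a net of normal contractions $\alpha_i:M\to M_n$ converging pointwise to $\alpha$. We may assume that they preserve adjoints.

Fix $\delta\in(0,1)$, and let $\tau_n$ be the normalized trace on $M_n$. The states $(1-\delta)\omega+\delta\tau_n$, where $\omega$ is any state, form a compact subset of the relative interior of the state space. So they lie in the convex hull of finitely many states $\omega_1,\dots,\omega_l$.

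Each $\omega_j\alpha_i$ is a normal Hermitian functional of norm at most $1$, and its value at $1$ tends to $1$. Hence its negative part tends to $0$ in norm. Let $\nu_i$ be the sum of these $l$ negative parts, and put $\alpha_i'=\alpha_i+\nu_i(\cdot)1$. Then $\omega_j\alpha_i'\geq0$ for all $j$, so the normal map
\[ (1-\delta)\alpha_i'+\delta\tau_n(\alpha_i'(\cdot))1 \]
is positive. These maps converge pointwise to the unital map $(1-\delta)\alpha+\delta\tau_n(\alpha(\cdot))1$. For large $i$ we can make them unital, without changing the limit, by multiplying on both sides by the inverse square root of their value at $1$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unital}]
Since $v(1)=vu(1)=1$, the map $v$ is completely positive. Fix a normal state $\phi$ and self-adjoint elements $x_1,\dots,x_m\in M$. Let $\cK$ be the set of all pairs $(\omega\alpha,t)\in M_*^{\rm sa}\times\mathbb R$, where $\alpha$ is a normal unital positive map from $M$ to some matrix algebra, $\omega$ is a state on that algebra, and
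\[ t\leq\sum_j\norm{\alpha(x_j)}_\omega^2 . \]
Taking direct sums shows that $\cK$ is convex. We claim that its norm closure contains $(\phi,\sum_j\norm{x_j}_\phi^2)$.

If not, the Hahn--Banach theorem provides a self-adjoint $h\in M$, a number $\kappa\geq0$ and $\eps>0$ such that
\begin{equation}\label{eq:HB}
\omega\alpha(h)+\kappa\sum_j\norm{\alpha(x_j)}_\omega^2\leq C-\eps,\qquad C:=\phi(h)+\kappa\sum_j\norm{x_j}_\phi^2,
\end{equation}
for all such $\alpha$ and $\omega$. By Lemma~\ref{l:normal}, this remains true when $\alpha$ is not normal. In particular it holds when $\alpha$ is the compression of $u$ to a finite-dimensional subspace of $\cH$.

For $\delta>0$ define self-adjoint operators
\[ c_0=(2\delta)^{-1/2}(1+\delta u(h)),\qquad c_j=\kappa^{1/2}u(x_j)\quad(1\leq j\leq m). \]
The map $\xi\mapsto\sum_{j\geq0}c_j\xi c_j$ on the Hilbert--Schmidt class is self-adjoint and preserves positivity. So its norm is the supremum of $\sum_{j\geq0}\tr(c_j\xi c_j\xi)$ over finite rank operators $\xi\geq0$ with $\tr\xi^2=1$. Apply \eqref{eq:HB} to the compression of $u$ to the range of $\xi$, with $\omega=\tr(\xi^2\,\cdot\,)$. Haagerup's theorem then gives
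\[ \Big\Vert\sum_{j\geq0}c_j\otimes\overline{c_j}\Big\Vert_{\max}\leq\frac1{2\delta}+C-\eps+\frac\delta2\norm h^2 . \]
On the other hand, $a\otimes\overline b\mapsto\ip{v(a)}{v(b)}_\phi$ is a state on the maximal tensor product, because $v$ is unital and completely positive. Since $vu=\id_M$, its value at our tensor is $\frac1{2\delta}+C+\frac\delta2\norm h_\phi^2$. For small $\delta$ this is a contradiction, and the claim follows.

Thus, given $\eps>0$, we can find a normal unital positive map $\alpha:M\to M_n$ and a state $\omega$ such that $\phi'=\omega\alpha$ satisfies
\begin{equation}\label{eq:good}
\norm{\phi'-\phi}<\eps,\qquad\sum_j\norm{\alpha(x_j)}_\omega^2>\sum_j\norm{x_j}_\phi^2-\eps .
\end{equation}
Let $p$ be the support of $\phi'$. For $0\leq b\leq1$ in $M_n$, the functional $x\mapsto\ip{\alpha(x)}{b}_\omega$ lies between $0$ and $\phi'$. Hence there is a positive linear map $\beta:M_n\to pMp$, with $\beta(1)=p$, such that
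\[ \ip{x}{\beta(b)}_{\phi'}=\ip{\alpha(x)}{b}_\omega\qquad(x\in M,\ b\in M_n). \]
Adding $\omega(b)(1-p)$ to $\beta(b)$ makes $\beta$ unital and preserves this identity.

The map $T=\beta\alpha$ is a contraction on $M$ and is symmetric for $\ip\cdot\cdot_{\phi'}$. Repeated use of the Cauchy--Schwarz inequality gives
\[ \norm{Tx}_{\phi'}\leq\norm x_{\phi'}^{1-2^{-l}}\norm{T^{2^l}x}_{\phi'}^{2^{-l}}\leq\norm x_{\phi'}^{1-2^{-l}}\norm x^{2^{-l}}\qquad(l\geq1), \]
so $\norm{Tx}_{\phi'}\leq\norm x_{\phi'}$. Therefore
\[ \sum_j\norm{Tx_j-x_j}_{\phi'}^2\leq2\sum_j\big(\norm{x_j}_{\phi'}^2-\norm{\alpha(x_j)}_\omega^2\big). \]
By \eqref{eq:good} and the continuity of the form in the state, $\sum_j\norm{Tx_j-x_j}_\phi^2$ is as small as we wish when $\eps$ is small.

Any finitely many elements of $M_*$ can be written as $\ip{\cdot}{y}_\phi$, with various $y\in M$ and a single normal state $\phi$. We conclude that there are nets of normal unital positive maps $\alpha_i:M\to M_{n_i}$ and $\beta_i:M_{n_i}\to M$ with $\beta_i\alpha_i\to\id_M$ point-weak$^*$.

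Let $u'=\bigoplus_i\alpha_i$, a normal unital positive map into $\Bdd(\bigoplus_i\mathbb C^{n_i})$. Let $v'(a)$ be the weak$^*$ limit, along a cofinal ultrafilter, of $\beta_i$ applied to the $i$th diagonal block of $a$. Then $v'$ is unital and positive, and $v'u'=\id_M$. By Pisier's criterion, $M$ is seemingly injective.
\end{proof}

\section{Further remarks}

\subsection{Isometries which are almost unital}
Theorem~\ref{t:unital} has no approximate version. In the construction at the end of Section~\ref{s:lift} we have $\Theta_n(1)=1$, and the lifting $s_n$ may be replaced by
\[ y\mapsto(1-e_i)^{1/2}s_n(y)(1-e_i)^{1/2}+\tau(y)e_i . \]
This is again a lifting of norm at most $1+1/n$, and its value at $1$ tends to $1$ with $i$. After discarding finitely many values of $n$, we can therefore arrange that $\norm{u(1)-1}\leq\eps$, for any given $\eps>0$.

Replacing $u(x)$ by $u(x)+\tau(x)(1-u(1))$, we then obtain a factorization of the identity of $\VN(G)$ in which $v$ is unital and completely positive, and the first map is unital with norm at most $1+\eps$. By Theorems~\ref{t:main} and~\ref{t:unital}, the value $\eps=0$ cannot be attained.

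\subsection{Open questions}
Our example fails to be seemingly injective because its predual fails the metric approximation property. We do not know whether this is the only obstruction.

\begin{qu}
Let $M$ be a QWEP von Neumann algebra whose predual has the metric approximation property. Must $M$ be seemingly injective?
\end{qu}

The proof of Theorem~\ref{t:lift} uses the multipliers $T_q$, which witness the Haagerup property of $G$. It also uses the way in which the finite subgroups $H_w$ are arranged along a tree, and it is not clear whether this second feature is needed.

\begin{qu}
Is every QWEP ${\rm II}_1$ factor with the Haagerup property remotely injective?
\end{qu}

\end{document}
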